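\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{hypothesis}[definition]{Hypothesis}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
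\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem*{conjAM}{Conjecture (Alperin--McKay)}
\newtheorem{theo}{Theorem}
\newtheorem{propo}[theo]{Proposition}
\renewcommand{\thetheo}{\Alph{theo}}

\begin{document}

\title[Odd index and the Alperin--McKay conjecture]{Normal subgroups of odd index and the Alperin--McKay conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ruhstorfer proved the Alperin--McKay conjecture for $2$-blocks with almost abelian defect group by verifying Sp\"ath's inductive condition. We give a short proof by induction on the order of the defect group. A count of commuting pairs removes the blocks of components whose inertial quotient has a non-trivial fixed point, and a bimodule argument removes the others. No reduction theorem to simple groups and no equivariant Jordan decomposition is used.
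\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{The counting conjectures}

Let $B$ be a block of a finite group $G$, and write $\Irr_0(G,B)$ for the set of its irreducible characters of height zero.

\begin{conjAM}
If $D$ is a defect group of $B$ and $B_D$ is the Brauer correspondent of $B$ in $\N_G(D)$, then $|\Irr_0(G,B)|=|\Irr_0(\N_G(D),B_D)|$.
\end{conjAM}

Ruhstorfer \cite[Theorem F]{Ru22} proved this for $2$-blocks whose defect group is \emph{almost abelian in $G$}, meaning that its image modulo the hypercentre of $G$ is abelian. He deduced Alperin's weight conjecture for $2$-blocks with abelian defect group. The latter asserts that the number $l(G,B)$ of simple modules in $B$ equals the number $w(G,B)$ of conjugacy classes of $B$-weights. His proof constructs automorphism-equivariant Bonnaf\'e--Dat--Rouquier equivalences and adapts Sp\"ath's reduction theorem \cite{SpAM}. He later settled the Alperin--McKay conjecture for all $2$-blocks \cite{Ru25}.

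Two further routes go through the weight conjecture. Zhang--Zhou and Hu--Zhou \cite{HZ} verified the inductive blockwise Alperin weight condition of \cite{SpAW} for the blocks in the classification of Eaton--Kessar--K\"ulshammer--Sambale \cite{EKKS}. This is the work closest to ours; our description of it follows \cite[Section 8.4]{MRR}. The recent preprint \cite{OAI} gives a proof of the numerical weight conjecture for all blocks, by means of covers of genus one curves over imperfect and valued fields.

The aim of this paper is a short proof of Ruhstorfer's theorem which uses none of these results. The classification of finite simple groups enters through \cite[Theorem 6.1]{EKKS} and the height zero theorem of Kessar--Malle \cite{KM}. We use only the statements of these two theorems, and neither says anything about automorphisms. All the equivariance we need is proved below.

\subsection*{Fixed points of the inertial quotient}

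The main new step is the following. It needs no information about simple groups.

\begin{propo}[see Proposition \ref{key}]\label{introA}
Let $K$ be a normal subgroup of odd index in $G$, and let $b$ be a $G$-stable $2$-block of $K$ with abelian defect group $D$. Suppose that the inertial quotient of $b$ fixes a non-trivial element of $D$, and that the weight conjecture holds for all $2$-blocks with smaller abelian defect groups. Then $l(G,b)=w(G,b)$.
\end{propo}

Here $l(G,b)$ and $w(G,b)$ are summed over the blocks covering $b$. The first number is a sum over commuting pairs in $G/K$, so one may take $G/K$ abelian. An abelian group acts on a minimal invariant subgroup of $D$ through a cyclic quotient, so one may even take $G/K$ cyclic. Then there are no cocycles to compare, and it is enough to know a permutation character. This is found by restricting Brauer characters modulo $2$.

\subsection*{Blocks of quasi-simple groups}

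For the remaining blocks we construct a bimodule which matches their simple modules with those of a local subgroup. We call it a \emph{matching}, see Definition \ref{matching}.

\begin{propo}[see Proposition \ref{quasisimple}]
Let $L\lhd G$ be quasi-simple. Let $b$ be a $G$-stable $2$-block of $L$ with maximal Brauer pair $(Q,e)$, where $Q\ne1$ is abelian. If the inertial quotient of $b$ fixes no non-trivial element of $Q$ and $\N_G(Q,e)$ induces a group of odd order on $Q$, then $(G,L,b)$ admits a matching.
\end{propo}

The ideas behind matchings are not new. The notion is a bimodule form of the compatibility required in \cite{SpAW}, in the spirit of \cite{Da73} and \cite{Ma}, and Lemmas \ref{product} and \ref{cyclic} are short versions of familiar steps in reductions to simple groups. Lemma \ref{inertial} uses the multiplicity module of Puig and the extendibility of endo-permutation modules due to Dade and Puig \cite{Pu86}. It should be compared with the results on inertial blocks in \cite{Zh} and \cite{HZ}.

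\subsection*{$2$-Blocks with abelian defect group}

The two propositions together leave no room for a minimal counterexample to the weight conjecture.

\begin{theo}[see Theorem \ref{AWC}]
Every $2$-block $B$ of a finite group $G$ with abelian defect group satisfies $l(G,B)=w(G,B)$.
\end{theo}

The passage from abelian to almost abelian defect groups is elementary, and is made only at the end.

\begin{theo}[see Theorem \ref{AM}]
Every $2$-block of a finite group $G$ whose defect group is almost abelian in $G$ satisfies the Alperin--McKay conjecture.
\end{theo}

These are Theorems G and F of \cite{Ru22}. We do not reprove the results of that paper on the inductive condition itself, in particular those for odd primes.

\section{Notation and quoted results}

\subsection{Representation theory}

All groups are finite and the prime is $2$. We fix a complete discrete valuation ring $\cO$ of characteristic zero, large enough for the groups considered, with algebraically closed residue field $k$ of characteristic $2$. Blocks are primitive central idempotents of $kG$, identified with their lifts to $\cO G$. Basic block theory is used as in \cite{Li} and \cite{Na}. For a central idempotent $b$ of $kG$, let $\IBr(G,b)$ be the set of isomorphism classes of simple $kGb$-modules and $l(G,b)$ its cardinality. Let $w(G,b)$ be the number of classes of weights belonging to $b$. We write $a^h=h^{-1}ah$.

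Let $b$ be a block with maximal Brauer pair $(D,e)$, where $D$ is abelian. Its \emph{inertial quotient} $E=\N_G(D,e)/\C_G(D)\le\Aut(D)$ has odd order, and $b$ is nilpotent if $E=1$. The algebra $k\C_G(D)e$ is a matrix algebra over $kD$. For $P\le D$ let $e_P$ be the block of $\C_G(P)$ with $(P,e_P)\le(D,e)$. It has maximal Brauer pair $(D,e)$ and inertial quotient $\C_E(P)$. By \cite{Al},
\begin{equation}\label{weights}
w(G,b)=l(\N_G(D,e),e).
\end{equation}
Our induction hypothesis, for a fixed integer $d$, is as follows.

\begin{hypothesis}\label{hyp}
The weight conjecture holds for all blocks with abelian defect group of order less than $2^d$.
\end{hypothesis}

\begin{lemma}\label{O2}
Assume Hypothesis \ref{hyp}. If $\mathrm O_2(G)\neq1$, then $l(G,B)=w(G,B)$ for each block $B$ with abelian defect group $D$ of order at most $2^d$.
\end{lemma}

\begin{proof}
The simple modules and the weights of $B$ correspond to those of the blocks of $G/\mathrm O_2(G)$ dominated by $B$. These blocks have defect groups inside $D/\mathrm O_2(G)$.
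\end{proof}

\subsection{Normal subgroups}\label{triples}

A \emph{triple} $(G,N,b)$ consists of a group $G$, a normal subgroup $N$ and a $G$-stable block $b$ of $N$. Given a triple, we choose a maximal $b$-Brauer pair $(Q,e)$ in $N$ and put
\[
H:=\N_G(Q,e),\qquad M:=H\cap N .
\]
Then $G=NH$, so $G/N\cong H/M$, and $e$ is a block of $M$. The theorem of Harris--Kn\"orr \cite{HK}, followed by the Fong--Reynolds correspondence, gives the next statement.

\begin{theorem}\label{HK}
The map $B\mapsto\Br_Q(B)e$ is a bijection from the blocks of $G$ covering $b$ to the blocks of $H$ covering $e$. Corresponding blocks have a common defect group $D$ with $D\cap N=Q$. If $D$ is abelian, they have the same inertial quotient and the same number of weights.
\end{theorem}

If $|G:N|$ is odd, then $D=Q$. If moreover $Q$ is abelian, it follows that
\begin{equation}\label{oddweights}
w(G,b)=l(H,e).
\end{equation}
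If $B$ is the only block covering $b$, then $DN/N$ is a Sylow $2$-subgroup of $G/N$, see \cite[Theorem 9.17]{Na}.

We also use the reductions of Fong--Reynolds and K\"ulshammer--Puig \cite{KP}, in the form given in \cite[Proposition 6.1]{AE}.

\begin{theorem}\label{reduced}
Every block is basically Morita equivalent to a block $B$ of a group $G$ with the following property: $B$ covers exactly one block of each normal subgroup $N$, and $N\le\Z(G)\mathrm O_2(G)$ whenever that block is nilpotent.
\end{theorem}

A basic Morita equivalence preserves defect groups and induces a Morita equivalence between the Brauer correspondents \cite{PZ}. For abelian defect groups it therefore preserves both $l$ and $w$.

\subsection{Abelian defect groups}

A block of $G$ is \emph{nilpotent covered} if it is covered by a nilpotent block of some group containing $G$ as a normal subgroup.

\begin{theorem}\label{abelian}
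Let $b$ be a block of $G$ with maximal Brauer pair $(D,e)$, where $D$ is abelian. Let $E$ be its inertial quotient and $R:=\C_D(E)$.
\begin{enumerate}[label=(\alph*)]
\item All irreducible characters in $b$ have height zero.
\item We have $l(G,b)=l(\C_G(R),e_R)$.
\item The Cartan invariants of $b$ are divisible by $|R|$.
\item Suppose that $b$ is nilpotent covered, and let $i$ be a primitive idempotent of $(kGb)^D$ with $\Br_D(i)e\neq0$. Then $l(G,b)=w(G,b)$. Moreover, there is an indecomposable endo-permutation $kD$-module $V$ with vertex $D$ such that $iS$ is a non-zero direct sum of copies of $V$ for each $S\in\IBr(G,b)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is \cite[Theorem 1.1]{KM} and part (b) is Watanabe's theorem \cite[Theorem 1]{Wa}.

For (c), recall from \cite{BP} that $\Irr(D/[D,E])$, a group of order $|R|$, acts on $\Irr(G,b)$. The element $\lambda$ multiplies the generalised decomposition numbers at $u\in D$ by $\lambda(u)$. Every subsection of $b$ is major, so no character has all its generalised decomposition numbers at $u$ equal to zero \cite{Br}. Hence the action is free. It preserves the ordinary decomposition numbers, and (c) follows.

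In (d), the block is inertial by \cite[Corollary 4.3]{Pu11}. Thus the source algebra $ikGi$ is the tensor product of some $\End_k(V)$ with a source algebra of the Brauer correspondent, see \cite[2.16]{Pu11}. The group $D$ acts trivially on the simple modules of the second factor.
\end{proof}

Finally we recall Dade's classification \cite{Da78}. Let $Q$ be an abelian $2$-group. For $P<Q$ with $|Q:P|>2$, let $I_P$ be the augmentation ideal of $k[Q/P]$. Negative tensor powers denote powers of the dual.

\begin{theorem}\label{Dade}
Each indecomposable endo-permutation $kQ$-module with vertex $Q$ is a direct summand of $W=\bigotimes_P I_P^{\otimes n_P}$ for a unique family of integers $n_P$ such that $n_P\in\{0,1\}$ whenever $Q/P$ is cyclic.
\end{theorem}

The Brauer quotient is multiplicative on permutation algebras, so $\End_k(W)(Q)=k$. In particular, exactly one term in a decomposition of $W$ into indecomposable modules has vertex $Q$.

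\section{Blocks whose inertial quotient has a fixed point}

\subsection{Restriction modulo $2$}

For a block $b$ of a group $K$, let $\cT(b)$ be the space of linear forms on $kK$ spanned by the trace functions of the simple $kKb$-modules. These functions form a basis. A form $\psi\in\cT(b)$ is constant on conjugacy classes, so for any $2$-subgroup $P$ we have
\begin{equation}\label{trace}
\psi(a)=\psi(\Br_P(a))\qquad\text{for all }a\in(kK)^P .
\end{equation}
The next lemma makes Watanabe's equality equivariant. Its proof is an argument from the theory of lower defect groups, compare \cite{Ol}.

\begin{lemma}\label{restriction}
Let $b$ be a block of $K$ with maximal Brauer pair $(D,e)$, where $D$ is abelian. Let $E$ be its inertial quotient and $R:=\C_D(E)$. Sending $\psi$ to the form $a\mapsto\psi(ae_R)$ on $k\C_K(R)$ is an isomorphism $\cT(b)\to\cT(e_R)$.
\end{lemma}

\begin{proof}
The trace function of $S$ is sent to that of $e_RS$, so the map is well defined. By Theorem \ref{abelian}(b) it suffices to prove that it is injective.

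Let $0\neq\psi\in\cT(b)$. Choose a $2$-subgroup $P$ which is maximal such that $\psi$ does not vanish on $C:=\C_K(P)$. By \eqref{trace} we have $\psi(a)=\psi(a\Br_P(b))$ for $a\in kC$. Hence there is a $b$-Brauer pair $(P,f)$ such that $\psi_f\colon a\mapsto\psi(af)$ is non-zero on $kC$. After conjugating, $P\le D$ and $f=e_P$. We regard $\psi_f$ as an element of $\cT(\bar f)$, where $\bar f$ is the block of $\bar C:=C/P$ dominated by $f$.

Suppose that $s\in C$ has odd order and that its image in $\bar C$ has a centraliser of even order. Then $s$ centralises a $2$-subgroup $P_1$ with $P<P_1\le C$. The maximality of $P$ gives $\psi(sf)=\psi(s\Br_{P_1}(f))=0$. We can therefore lift $\psi_f$ to an $\cO$-valued class function $\Psi$ on the $2$-regular elements of $\bar C$ which vanishes on all classes with centraliser of even order. Expand $\Psi$ in the projective indecomposable characters $\Phi_\varphi$. The coefficient of $\Phi_\varphi$ is
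\[
\sum_s\frac{\Psi(s)\varphi(s^{-1})}{|\C_{\bar C}(s)|}\in\cO ,
\]
where $s$ runs over representatives of the $2$-regular classes. Since $\psi_f\neq0$, reducing to $k$ shows that some Cartan invariant of $\bar f$ is odd.

The Cartan matrix of $f$ is $|P|$ times that of $\bar f$ \cite[Theorem 9.10]{Na}. By Theorem \ref{abelian}(c) it is divisible by $|RP|$, because $\C_E(P)$ centralises $RP$. Thus $R\le P$. Now take $a\in kC$ with $\psi(af)\neq0$. Then $af\in k\C_K(R)$, and \eqref{trace} gives
\[
\psi(afe_R)=\psi(af\Br_P(e_R))=\psi(af)\neq0.\qedhere
\]
\end{proof}

\subsection{Commuting pairs}

Let $(G,K,b)$ be a triple with $X:=G/K$ of odd order. Clifford theory attaches to each $S\in\IBr(K,b)$ a $2$-cocycle $\alpha_S$ of its stabiliser $X_S$. We take its values to be roots of unity of odd order and lift them to $\cO$.

Let $A=U/K$ be a subgroup of $X$. The number of simple $kU$-modules over $S$ is the number of $\alpha_S$-regular classes of $A_S$. For $x\in A_S$, the map $y\mapsto\alpha_S(x,y)/\alpha_S(y,x)$ is a linear character of $\C_{A_S}(x)$, and it is trivial precisely when $x$ is $\alpha_S$-regular. Summing over $S$, we obtain
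\begin{equation}\label{pairs}
|A|\,l(U,b)=\sum_{\substack{x,y\in A\\ xy=yx}}\Lambda(x,y),\qquad\text{where}\quad
\Lambda(x,y):=\sum_{S\,:\,x,y\in X_S}\frac{\alpha_S(x,y)}{\alpha_S(y,x)} .
\end{equation}
Note that $\Lambda$ does not depend on $A$. If $\langle x,y\rangle$ is cyclic, then $\Lambda(x,y)$ is the number of its fixed points on $\IBr(K,b)$.

\begin{lemma}\label{abelianquotient}
Let $(G,K,b)$ and $(G',K',b')$ be triples with the same quotient $X=G/K=G'/K'$, of odd order. If $l(U,b)=l(U',b')$ whenever $U/K=U'/K'$ is abelian, then $l(G,b)=l(G',b')$.
\end{lemma}

\begin{proof}
For an abelian subgroup $A\le X$, let $\delta(A)$ be the sum of $\Lambda(x,y)-\Lambda'(x,y)$ over the pairs generating $A$. The assumption and \eqref{pairs} give $\sum_{A_0\le A}\delta(A_0)=0$. By induction on $|A|$, all $\delta(A)$ vanish. Now apply \eqref{pairs} to $X$.
\end{proof}

\begin{proposition}\label{key}
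Assume Hypothesis \ref{hyp}. Let $(G,K,b)$ be a triple with $|G:K|$ odd. Suppose that $b$ has an abelian defect group $D$ of order at most $2^d$ and an inertial quotient $E$ with $\C_D(E)\neq1$. Then $l(G,b)=w(G,b)$.
\end{proposition}

\begin{proof}
Let $(D,e)$ be a maximal $b$-Brauer pair, $H:=\N_G(D,e)$ and $R:=\C_D(E)$. The group $H$ acts on $R$ through $H/(H\cap K)\cong G/K$. We treat three cases of increasing generality.

Suppose first that $G/K$ is cyclic. Put $K':=\C_K(R)$ and $G':=K'H$. As $H\cap K\le K'$, we have a triple $(G',K',e_R)$ with $G'/K'\cong G/K$. The isomorphism in Lemma \ref{restriction} commutes with $H$. So the permutation modules over $k$ of $G/K$ on $\IBr(K,b)$ and on $\IBr(K',e_R)$ are isomorphic. Since $|G/K|$ is odd, their Brauer characters show that each element has equally many fixed points on the two sets. Thus $l(G,b)=l(G',e_R)$ by \eqref{pairs}. As $1\neq R\lhd G'$, Lemma \ref{O2} and \eqref{oddweights} give
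\[
l(G',e_R)=w(G',e_R)=l(H,e)=w(G,b).
\]

Suppose next that $G/K$ is abelian. Let $R_1$ be a minimal non-trivial $H$-stable subgroup of $R$, and let $K_1/K$ be the kernel of the action of $G/K$ on $R_1$. By Schur's lemma, $G/K_1$ is cyclic. Let $b_1$ be a block of $K_1$ covering $b$. By Theorem \ref{HK}, its inertial quotient is that of a block of $H\cap K_1$, and hence centralises $R_1$. So the first case applies to $(G_{b_1},K_1,b_1)$. Summing over the $G$-orbits of blocks $b_1$ and using the Fong--Reynolds correspondence, we get $l(G,b)=w(G,b)$.

In general, the second case and \eqref{oddweights} show that $l(U,b)=l(U\cap H,e)$ whenever $U/K$ is abelian. Lemma \ref{abelianquotient} then yields $l(G,b)=l(H,e)=w(G,b)$.
\end{proof}

\section{Matchings}

Throughout this section, $(G,N,b)$ is a triple and $Q$, $e$, $H$, $M$ are as in \ref{triples}.

\subsection{Comparing simple modules}

Let $\cZ$ be the centraliser of $N$ in $kGb$. It is graded by $G/N$, with components $\cZ_h:=\cZ\cap k[hN]$ for $h\in H$. For $z\in\cZ$ put
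\[
\beta(z):=\Br_Q(z)e .
\]
The element $\Br_Q(z)$ commutes with $\N_N(Q)$, and $exe=0$ for $x\in\C_G(Q)\setminus H$. Hence $\beta(z)$ lies in $k\C_H(Q)e$ and commutes with $M$. The map $\beta\colon\cZ\to kHe$ is a unital, graded and $H$-equivariant algebra homomorphism.

For $z\in\cZ_h$ we write
\[
z=hz_0,\qquad\beta(z)=hz_0',\qquad\text{with }z_0\in kNb,\ z_0'\in kMe .
\]
The condition that $z$ centralise $N$ says that $z_0a=a^hz_0$ for all $a\in kN$. Likewise $z_0'a=a^hz_0'$ for all $a\in kM$.

As $\cZ_1=\Z(kNb)$ is local, a homogeneous element $z$ is a unit or is nilpotent, and $\beta(z)$ is of the same kind. We have $z^n=h^nz_0^n$ and $z_0kN=kNz_0$. So if $z$ is nilpotent, then $z_0\in J(kN)$, and in the same way $z_0'\in J(kM)$. Following Dade \cite{Da73}, put
\[
H[b]:=\{h\in H\mid\cZ_h\text{ contains a unit}\}.
\]
This is a normal subgroup of $H$ containing $M\C_H(N)$. It acts by inner automorphisms on both $kNb$ and $kMe$.

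\begin{definition}\label{matching}
A \emph{matching} for $(G,N,b)$ consists of a bijection $S\mapsto S'$ from $\IBr(N,b)$ to $\IBr(M,e)$ and a linear right action $y\mapsto y^h$ of $H$ on the $kN$-$kM$-bimodule
\[
Y:=\bigoplus_S\Hom_k(S',S),
\]
such that for all $h\in H$ and $y\in Y$:
\begin{enumerate}[label=(M\arabic*)]
\item $(aya')^h=a^hy^ha'^h$ for all $a\in kN$ and $a'\in kM$;
\item $z_0y=y^hz_0'$ for all $z\in\cZ_h$.
\end{enumerate}
\end{definition}

If $z$ is not a unit, both sides of (M2) vanish. Taking $z=b$ in (M2) gives $y^m=m^{-1}ym$ for $m\in M$.

\begin{lemma}\label{count}
If $(G,N,b)$ admits a matching, then $l(G,B)=l(H,\beta(B))$ for every block $B$ of $G$ covering $b$.
\end{lemma}

\begin{proof}
The algebras $A:=kGb/J(kN)kGb$ and $A':=kHe/J(kM)kHe$ are crossed products of $G/N\cong H/M$. By Clifford's theorem they have the same simple modules as $kGb$ and $kHe$. The bimodule $Y$ induces a Morita equivalence between their identity components. Hence $\hat Y:=kG\otimes_{kN}Y$ is a progenerator for $A$.

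By (M1) and the identity $y^m=m^{-1}ym$, the rule $(g\otimes y)h:=gh\otimes y^h$ extends the right action of $M$ on $\hat Y$ to $H$. This gives a graded homomorphism $A'\to\End_A(\hat Y)^{\mathrm{opp}}$. It is bijective on identity components and $A'$ has a unit in each degree, so it is bijective. Thus $\hat Y$ induces a Morita equivalence between $A$ and $A'$.

For $z\in\cZ_h$, condition (M2) gives
\[
z(1\otimes y)=h\otimes z_0y=h\otimes y^hz_0'=(1\otimes y)\beta(z).
\]
By linearity this holds for $z=B$. Hence $B\hat Y=\hat Y\beta(B)$, and the claim follows.
\end{proof}

\subsection{Central products}

Suppose that $N$ is a central product of subgroups $L_1,\dots,L_r$ which $G$ permutes transitively, and that $|\Z(N)|$ is odd. Then $N$ is a quotient of $L_1\times\dots\times L_r$ by a central subgroup of odd order. Multiplication therefore gives identifications
\[
kNb=\bigotimes_ikL_ib_i,\qquad Q=Q_1\times\dots\times Q_r,\qquad kMe=\bigotimes_ikM_ie_i .
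\]
Here $b_i$ is the block of $L_i$ below $b$, the pair $(Q_i,e_i)$ is a maximal $b_i$-Brauer pair and $M_i=\N_{L_i}(Q_i,e_i)$. The group $H$ permutes the factors transitively. Put $H_i:=\N_H(L_i)$. This is the normaliser of $(Q_i,e_i)$ in $L_iH_i$.

\begin{lemma}\label{product}
Suppose in addition that $Q\neq1$. If $(L_1H_1,L_1,b_1)$ admits a matching, then so does $(G,N,b)$.
\end{lemma}

\begin{proof}
Let $Y_1$ be the bimodule of the given matching. The $H$-module induced from $Y_1$ is $Y_1\oplus\dots\oplus Y_r$, where $Y_i$ is the conjugate matching for $(L_iH_i,L_i,b_i)$. Let $H$ act on $Y:=Y_1\otimes\dots\otimes Y_r$ by tensor induction. This bimodule belongs to the bijection $\bigotimes S_i\mapsto\bigotimes S_i'$, and it satisfies (M1).

Let $z\in\cZ_h$. If $h$ moves some $L_i$, then no element of $hN$ centralises $Q_i\ne1$. So $\beta(z)=0$, the element $z$ is not a unit, and (M2) holds.

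Now let $h$ normalise every $L_i$. The space of solutions $z_0\in kNb$ of the equations $z_0a=a^hz_0$ is the tensor product of the corresponding spaces in the algebras $kL_ib_i$. By linearity we may assume that $z_0=z_{0,1}\cdots z_{0,r}$ is a product of such solutions. For $x_i\in L_i$, the element $hx_1\cdots x_r$ centralises $Q$ if and only if each $hx_i$ centralises $Q_i$. Hence $z_0'=z_{0,1}'\cdots z_{0,r}'$, and (M2) follows factor by factor.
\end{proof}

\subsection{Two constructions}

\begin{lemma}\label{cyclic}
Suppose that there is an $H$-equivariant bijection $S\mapsto S'$ from $\IBr(N,b)$ to $\IBr(M,e)$, and that the Sylow subgroups of $H/H[b]$ of odd order are cyclic. Then $(G,N,b)$ admits a matching.
\end{lemma}

\begin{proof}
Fix $S$. It suffices to define an action of the stabiliser $H_S$ on $Y_S:=\Hom_k(S',S)$ which satisfies (M1) and (M2). Indeed, we can then induce to $H$ and sum over the orbits, as both conditions are invariant under conjugation.

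The bimodule $Y_S$ is simple and $H_S$-stable. So the pairs consisting of an element $h\in H_S$ and a linear automorphism of $Y_S$ satisfying (M1) for $h$ form a central extension $\hat H$ of $H_S$ by $k^\times$. For $h\in H[b]$, choose a unit $z\in\cZ_h$ and let $\sigma(h)\in\hat H$ be given by
\[
y\mapsto z_0\,y\,(z_0')^{-1}.
\]
Every element of $\cZ_h$ has the form $zt$ with $t\in\Z(kNb)$. As this algebra is local, $t$ acts on $S$ by the same scalar as $\beta(t)$ does on $S'$. Hence $\sigma(h)$ is independent of $z$ and satisfies (M2).

Since $\beta$ is multiplicative and $H$-equivariant, $\sigma$ is a homomorphism whose image is normal in $\hat H$. The quotient of $\hat H$ by this image is a central extension of $H_S/H[b]$ by $k^\times$. It splits, because $k$ has characteristic $2$ and the Sylow subgroups of odd order are cyclic. A splitting gives an action of $H_S$ extending $\sigma$.
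\end{proof}

\begin{lemma}\label{inertial}
If $Q$ is abelian and $b$ is nilpotent covered, then $(G,N,b)$ admits a matching.
\end{lemma}

\begin{proof}
Let $i$ and $V$ be as in Theorem \ref{abelian}(d), applied to $b$ and $(Q,e)$. The possible idempotents $i$ form a single conjugacy class in $(kNb)^Q$, and this class is $H$-stable. So $V$ is $H$-stable. Let $W$ be the module attached to $V$ in Theorem \ref{Dade}. By uniqueness, the exponents $n_P$ are constant on $H$-orbits. Permuting the tensor factors therefore makes $W$ a module for $Q\rtimes\bar H$, where $\bar H$ is the image of $H$ in $\Aut(Q)$. We write $\bar h$ for the image of $h$.

\emph{The bijection.} For $S\in\IBr(N,b)$ consider the Brauer quotient $\Hom_k(W,S)(Q)$. The algebra $(kN)^Q$ acts on it by composition, through $\Br_Q$. Put
\[
S':=e\cdot\Hom_k(W,S)(Q),\qquad m\cdot\varphi:=m\varphi\bar m^{-1}\quad(m\in M).
\]
The group $Q$ acts trivially on $S'$, since $u\varphi=\varphi u$ for $u\in Q$ and $\End_k(W)(Q)=k$. So $S'$ is a module for the image of $kMe$ in $k[M/Q]$. This image is a sum of blocks of defect zero, so $S'$ is semisimple and projective over $k[M/Q]$.

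Let $j\in(kNb)^Q$ be an idempotent with $\Br_Q(j)=e$. Decomposing $j$ into primitive idempotents shows that $jS$ is the direct sum of $n>0$ copies of $V$ and of modules with smaller vertices. Thus $S'\cong k^n$ is the multiplicity space of $V$ in $jS$. Consequently, for $S,T\in\IBr(N,b)$, every linear map $\xi\colon S'\to T'$ is induced by a $kQ$-homomorphism $\eta\colon S\to T$ with $\eta=j\eta j$.

Apply Mackey's formula to $\Tr_Q^N(\eta)$. The terms indexed by elements outside $\N_N(Q)$ are traces from proper subgroups of $Q$, so they vanish on $S'$. The terms indexed by elements of $\N_N(Q)\setminus M$ also vanish on $S'$, since these elements move $e$. Hence $\Tr_Q^N(\eta)$ induces $\Tr_Q^M(\xi)$. By projectivity, every $kM$-homomorphism $S'\to T'$ is such a trace. Therefore
\[
\Hom_{kN}(S,T)\to\Hom_{kM}(S',T')
\]
is surjective. It follows that $S'$ is simple and that $S\mapsto S'$ is injective. This map is bijective by Theorem \ref{abelian}(d) and \eqref{weights}.

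\emph{The action.} Given $h\in H$ and $S$, there are a unique $T\in\IBr(N,b)$ and a linear bijection $\theta\colon S\to T$, unique up to a scalar, with $\theta(as)=a^h\theta(s)$ for $a\in kN$. It induces a bijection
\[
\theta'\colon S'\to T',\qquad\varphi\mapsto\theta\varphi\bar h,
\]
with the same property for $a\in kM$. For $y\in\Hom_k(S',S)$ put $y^h:=\theta y\theta'^{-1}$. The scalar cancels, and $\theta\mapsto\theta'$ respects composition. So this defines an action of $H$ satisfying (M1). For $m\in M$ we may take $\theta=m^{-1}$, which gives $y^m=m^{-1}ym$.

It remains to check (M2) for a unit $z\in\cZ_h$. By the last identity we may change $h$ within $hM$. Since $\beta(z)\neq0$, we can thus assume that $h\in\C_H(Q)$. Then $\bar h=1$, $z_0\in(kN)^Q$ and $z_0'=\Br_Q(z_0)e$. Take for $\theta$ the action of $z_0$ on $S$. Then $\theta'$ is the action of $z_0'$ on $S'$, which proves (M2).
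\end{proof}

\section{Blocks of quasi-simple groups}

\subsection{The classification}

We use the following result \cite[Theorem 6.1]{EKKS}.

\begin{theorem}\label{EKKS}
Let $b$ be a $2$-block of a quasi-simple group $L$ with abelian defect group $Q$. Then at least one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item The block $b$ is principal, and $L/\Z(L)$ is $\SL_2(2^a)$, ${}^2G_2(q)$ or $J_1$.
\item We have $L=Co_3$, and $b$ is the non-principal block with $Q\cong C_2^3$.
\item The block $b$ is nilpotent covered.
\item The block $b$ is Morita equivalent over $\cO$ to a block of a group $L_0\times L_1$ with defect group isomorphic to $Q$, where $L_0$ is abelian and the covered block of $L_1$ has Klein four defect groups.
\end{enumerate}
\end{theorem}

In case (iv) we need to know something about the inertial quotient. This can be extracted from the proof of the theorem, as is done in \cite{EL}. The following lemma, close in spirit to \cite{Bro}, lets us work from the statement alone.

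\begin{lemma}\label{orbits}
If two blocks with abelian defect groups of the same order are Morita equivalent over $\cO$, then their inertial quotients have the same number of orbits on the defect groups.
\end{lemma}

\begin{proof}
Let $b$ be a block of $G$ with abelian defect group $D$, maximal Brauer pair $(D,e)$ and inertial quotient $E$. Let $s$ be the form which takes the coefficient of $1$. On $\cO Gb$ we have $s=\sum_\chi\sigma_\chi\chi$ with $\sigma_\chi=\chi(1)/|G|$. Writing $\omega_\chi$ for the central characters, consider the bilinear form
\[
\langle z,z'\rangle:=\frac{s(zz')}{|G:D|}=|D|\sum_{\chi\in\Irr(G,b)}\sigma_\chi^2\,\omega_\chi(z)\omega_\chi(z')
\]
on $\Z(\cO Gb)$. A Morita equivalence identifies centres and transports symmetrising forms, keeping the coefficients $\sigma_\chi$. Any two symmetrising forms differ by a central unit $t$. So the form of the second block becomes $\langle tz,tz'\rangle$, and the two forms are equivalent.

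Each $z$ equals $\Tr_D^G(a)$ for some $a\in(\cO Gb)^D$, and then $\langle z,z'\rangle=s(az')\in\cO$. This reduces in $k$ to $s(\Br_D(a)\Br_D(z'))$. As $\Br_D(a)$ ranges over $k\C_G(D)\Br_D(b)$, the radical of the reduced form is the kernel of $\Br_D$ on $\Z(kGb)$. The rank of the reduced form is therefore the dimension of
\[
\Br_D(\Z(kGb))\cong\Tr_D^{\N_G(D,e)}(k\C_G(D)e)=\Z(k\C_G(D)e)^E\cong(kD)^E .
\]
This is the number of $E$-orbits on $D$.
\end{proof}

\subsection{Existence of matchings}

\begin{proposition}\label{quasisimple}
Let $(G,L,b)$ be a triple with $L$ quasi-simple, and let $Q$, $e$, $H$, $M$ be as in \ref{triples}. Suppose that $Q\neq1$ is abelian, that the inertial quotient $E$ of $b$ satisfies $\C_Q(E)=1$, and that $|H:\C_H(Q)|$ is odd. Then $(G,L,b)$ admits a matching.
\end{proposition}

\begin{proof}
By Lemma \ref{inertial} we may assume that $b$ is not nilpotent covered. We go through the other cases of Theorem \ref{EKKS}.

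Suppose that $b$ is principal and $L/\Z(L)\cong\SL_2(2^a)$. Then $L\cong\SL_2(2^a)$, since the only proper cover $\SL_2(5)$ has non-abelian Sylow $2$-subgroups. Here $M$ is a Borel subgroup and $e=1$. The simple modules in $b$ are those of highest weight $0,1,\dots,2^a-2$. So taking $Q$-fixed points is an $H$-equivariant bijection $\IBr(L,b)\to\IBr(M,e)$. The group $H/H[b]$ is a subquotient of the cyclic group $\Out(L)$, and Lemma \ref{cyclic} applies.

In case (iv), the inertial quotient of the block of $L_0\times L_1$ acts trivially on a direct factor of index $4$ and has order at most $3$. It therefore has at least $|Q|/2$ orbits. By Lemma \ref{orbits} so does $E$. As $|E|$ is odd and $\C_Q(E)=1$, there are at most $1+(|Q|-1)/3$ orbits, which forces $|Q|\le4$. We are left with two possibilities:
\begin{itemize}
\item $Q\cong C_2^2$ and $|E|=3$. Then $l(L,b)=3=l(M,e)$ by Brauer's theorem, see \cite[Chapter 12]{Li}.
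\item $L$ is ${}^2G_2(q)$, $J_1$ or $Co_3$. Then $Q\cong C_2^3$, $|E|=21$ and $l(L,b)=5=l(M,e)$, see \cite{LM80}, \cite{LM78} and \cite{KMN}.
\end{itemize}
If $L=Co_3$, then $\Out(L)=1$, so $H=H[b]$ and Lemma \ref{cyclic} applies. Hence we may assume that $|E|=3$ or that $b$ is principal. In both cases $E$ is maximal among the subgroups of odd order of $\Aut(Q)$, so $H=M\C_H(Q)$. We prove two claims about an element $g\in\C_H(Q)$. Put $U:=L\langle g\rangle$.

\emph{If $g$ is a $2$-element, then it fixes $\IBr(L,b)$ and $\IBr(M,e)$ pointwise.} There is a unique block of $U$ covering $b$. By Theorem \ref{HK} it has a defect group $D$ inside $M\langle g\rangle$. Then $D$ centralises $Q$, because $|E|$ is odd, and $D/Q\cong U/L$ is cyclic. So $D$ is abelian. By Theorem \ref{abelian}(a), the degrees of the characters of this block have $2$-part $|U:D|_2=|L:Q|_2$. This number divides the degree of each character in $b$. By Clifford's theorem, $g$ fixes every ordinary irreducible character in $b$, and hence every Brauer character. The same argument applies to the block $e$ of $M$.

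\emph{If $g$ has odd order, then $g\in H[b]$.} A linear character $\lambda$ of $U/L$ defines an automorphism $\tau_\lambda\colon x\mapsto\lambda(x)x$ of $kU$. It commutes with $\Br_Q$ and with conjugation by $M$. The unique simple module of $k\C_L(Q)e$ has $|U:L|$ extensions to $\C_U(Q)=\C_L(Q)\langle g\rangle$. These lie in distinct blocks, since a block with central defect group has only one simple module. So the $\tau_\lambda$ permute the blocks of $\C_U(Q)$ covering $e$ regularly.

One of these blocks, $f$ say, is $M$-stable. If $b$ is principal, take the principal block. If $|E|=3$ and $f$ were not $M$-stable, then Theorem \ref{HK} would give a block of $U$ covering $b$ with trivial inertial quotient. This is impossible, as $b$ is not nilpotent covered.

The $\tau_\lambda(f)$ are therefore the blocks of $M\langle g\rangle$ covering $e$. By Theorem \ref{HK}, the $\tau_\lambda$ permute the blocks of $U$ covering $b$ regularly. If $c$ is one of them, then
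\[
\sum_\lambda\lambda(g)^{-1}\tau_\lambda(c)
\]
is a central unit of $kUb$ supported on $gL$. This proves the second claim.

The two claims show that $H/H[b]$ is a $2$-group and that $H$ acts trivially on $\IBr(L,b)$ and on $\IBr(M,e)$. Lemma \ref{cyclic} now applies to any bijection between these sets.
\end{proof}

\section{The conjectures for $2$-blocks with abelian defect group}

\subsection{The weight conjecture}

\begin{theorem}\label{AWC}
If $B$ is a $2$-block of a finite group $G$ with abelian defect group, then $l(G,B)=w(G,B)$.
\end{theorem}

\begin{proof}
Take a counterexample whose defect group $D$ has least possible order $2^d$. Then $D\neq1$ and Hypothesis \ref{hyp} holds. We may assume that $B$ is as in Theorem \ref{reduced}. By Lemma \ref{O2} we have $\mathrm O_2(G)=1$.

The Fitting subgroup of $G$ has odd order, so its blocks are nilpotent and it is central. The generalised Fitting subgroup contains its own centraliser and $|G|$ is even, so $G$ has a component $L_1$. Let $N=L_1\cdots L_r$ be the product of its conjugates, and let $b$ be the block of $N$ covered by $B$. Then $|\Z(N)|$ is odd and $(G,N,b)$ is a triple. We use the notation of \ref{triples} and of Lemma \ref{product}. Since $N$ is not central, $b$ is not nilpotent, so $Q\neq1$.

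We may take $D$ to be a defect group of the block $\beta(B)$ of $H$. As $Q\lhd H$, Lemma \ref{O2} and Theorem \ref{HK} give
\[
l(H,\beta(B))=w(H,\beta(B))=w(G,B).
\]
By Lemma \ref{count}, we reach a contradiction once we show that $(G,N,b)$ admits a matching.

Put $K:=N\C_H(Q)$. This is a normal subgroup of $G$ containing $D$, and $K\cap H=M\C_H(Q)$. Let $c$ be the block of $K$ covered by $B$. It is $G$-stable and has defect group $D$. By Theorem \ref{HK}, $\beta(c)$ is an $H$-stable block of $K\cap H$. Every central idempotent of $kH$ lies in $k\C_H(Q)$, because $Q\lhd H$. So $\beta(c)$ is also a block of $H$. Theorem \ref{HK} now shows that $c=B$ as idempotents. In particular $B$ is the only block covering $c$. Since $D\le K$, the index $|G:K|$ is odd.

Let $E$ be the inertial quotient of $b$. The inertial quotient of $c$ is that of the block $\beta(c)$ of $M\C_H(Q)$, so it centralises $\C_Q(E)$. If $\C_Q(E)\neq1$, then Proposition \ref{key} applied to $(G,K,c)$ gives $l(G,B)=w(G,B)$. Hence $\C_Q(E)=1$. As $E$ is the direct product of the inertial quotients of the $b_i$, the inertial quotient of $b_1$ fixes no non-trivial element of $Q_1$.

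Finally, $|H:\C_H(Q)|=|G:K|\,|E|$ is odd, and so is $|H_1:\C_{H_1}(Q_1)|$. Proposition \ref{quasisimple} gives a matching for $(L_1H_1,L_1,b_1)$. Lemma \ref{product} then gives one for $(G,N,b)$, which is the required contradiction.
\end{proof}

\subsection{The Alperin--McKay conjecture}

\begin{theorem}\label{AM}
Let $B$ be a $2$-block of a finite group $G$ whose defect group $D$ is almost abelian in $G$. Let $B_D$ be its Brauer correspondent. Then $|\Irr_0(G,B)|=|\Irr_0(\N_G(D),B_D)|$.
\end{theorem}

\begin{proof}
Suppose first that $D$ is abelian. Here we follow Kn\"orr--Robinson \cite{KR}. Let $(D,e)$ be a maximal $B$-Brauer pair and $T:=\N_G(D,e)$. Let $u$ run over representatives of the $T$-orbits on $D$. We apply Brauer's subsection formula to $B$ and to the block $e$ of $T$, and Theorem \ref{AWC} with \eqref{weights} to each term:
\[
|\Irr(G,B)|=\sum_ul(\C_G(u),e_{\langle u\rangle})=\sum_ul(\C_T(u),e)=|\Irr(T,e)|=|\Irr(\N_G(D),B_D)| .
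\]
All these characters have height zero by Theorem \ref{abelian}(a). This settles the abelian case.

In general, let $Z$ be the Sylow $2$-subgroup of the hypercentre of $G$. Then $D':=[D,D]\le Z\lhd G$, and $G/\C_G(Z)$ is a $2$-group. We use only these two properties. They pass to the stabiliser of a block of $\C_G(Z)$ covered by $B$. The Fong--Reynolds correspondence changes neither side of the asserted equality, so we may assume that this block is $G$-stable. As $B$ is the only block covering it, we get $G=\C_G(Z)D$. Hence $D'\lhd G$, and $G/\C_G(D')$ is a $2$-group. By \cite[Theorem 9.10]{Na}, the image $\bar B$ of $B$ in $k[G/D']$ is a block with defect group $D/D'$.

Let $\chi\in\Irr_0(G,B)$. An $\cO G$-lattice affording $\chi$ is a summand of $\Ind_D^G(X)$ for some indecomposable summand $X$ of its restriction to $D$. Suppose that $X$ has even rank. By Mackey's formula and Green's indecomposability theorem, each summand of the restriction of $\Ind_D^G(X)$ to a Sylow $2$-subgroup then has rank divisible by $2|G:D|_2$. This contradicts $\chi(1)_2=|G:D|_2$. So $X$ has odd rank, and the restriction of $\chi$ to $D$ has a linear constituent. Since $D'\lhd G$, it follows that $D'\le\ker\chi$. Therefore
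\[
\Irr_0(G,B)=\Irr_0(G/D',\bar B).
\]
The same argument applies to the block $B_D$ of $\N_G(D)$ and its image $\bar B_D$. The quotient map by $D'$ carries $B_D=\Br_D(B)$ to $\Br_{D/D'}(\bar B)$, so $\bar B_D$ is the Brauer correspondent of $\bar B$. The theorem now follows from the abelian case.
\end{proof}

\end{document}
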